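\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{keyex}{Key Example}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Simplicial volume of one-relator groups\\ via pairings of letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heuer and L\"oh proved that the simplicial volume of a one-relator
group is four times the stable commutator length of the relator, up to
a relative error of~$6/N$, if the relator is an $N$-th power or
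satisfies~$C'(1/N)$. We derive this from a single inequality for a
permutation. The proof handles both types of relators at once and uses
neither van Kampen diagrams nor the rationality and gap theorems for
stable commutator length.

The method also makes the upper bound quantitative, lowers the error
for powers to the optimal value~$1/N$, and recovers the results on
random and decomposable relators.
\end{abstract}

\section{Introduction}

Let $F=F(S)$ be a free group and let $r$ be a non-trivial element of
its commutator subgroup~$F'$. Two numbers measure how hard it is to
span~$r$ by a surface. One is the \emph{stable commutator length}
\[ \scl(r):=\lim_{n\to\infty}\frac{\cl(r^n)}{n}, \]
where $\cl(w)$ is the least number of commutators in~$F$ with
product~$w$. The other, introduced by Heuer and L\"oh~\cite{HL22}, is
the \emph{simplicial volume}~$\|G_r\|$ of the group
$G_r=\langle S\mid r\rangle$, that is, the $l^1$-semi-norm of a
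generator of~$H_2(G_r;\Z)\cong\Z$.

\begin{keyex}[removing a disk]
For $r=[a_1,b_1]\cdots[a_g,b_g]$, the number $\|G_r\|=4g-4$ is
$-2\chi$ of the closed surface of genus~$g$. The number
$4\scl(r)=4g-2$ is $-2\chi$ of the same surface with one disk removed.
\end{keyex}

In general, comparing the two invariants amounts to bounding the
number of disks that have to be removed. Their difference is not
always~$2$~\cite{HL22}, and $\scl(r)$ is not even determined by the
group~$G_r$~\cite{Sem}.

\subsection*{Hyperbolic one-relator groups}

Our main purpose is to give a simpler proof of the following result.

\begin{theorem}[small cancellation elements and powers \cite{HL22}]
\label{thm:main}
Let $r\in F'\setminus\{e\}$ and $N\ge6$. If $r$ satisfies $C'(1/N)$ or
is an $N$-th power, then
\[ \Bigl(1-\frac6N\Bigr)\cdot4\scl(r)\le\|G_r\|<4\scl(r). \]
In particular, $\|G_{s^N}\|/N\to4\scl(s)$ as $N\to\infty$, for every
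$s\in F'\setminus\{e\}$.
\end{theorem}

A map from a surface to a bouquet of circles pairs up the letters on
the boundary. This defines a permutation of the boundary vertices,
whose cycle lengths are controlled by the Euler characteristic
(Lemma~\ref{lem:pairing}). Both halves of Theorem~\ref{thm:main} come
from this permutation. Counting the points in its cycles of length at
least~$3$ gives the lower bound. Viewing its cycles as polygons
in~$G_r$ gives the upper bound. In fact, we obtain more:

\begin{theorem}[stronger bounds; Theorems~\ref{thm:lower},
\ref{thm:upper}, \ref{thm:powers}]\label{thm:strong}
Let $r\in F'\setminus\{e\}$ be cyclically reduced.
\begin{enumerate}
\item The lower bound in Theorem~\ref{thm:main} holds under the weaker
  condition~$C(N)$.
\item We always have $\|G_r\|\le(1-|r|^{-2})\cdot4\scl(r)$.
\item If $r$ is an $N$-th power with $N\ge2$, then
  $\|G_r\|\ge(1-1/N)\cdot4\scl(r)$.
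\end{enumerate}
\end{theorem}

The constants in the first and third parts cannot be improved
(Example~\ref{ex:sharp}).

\subsection*{Random and decomposable relators}

We also reprove two further results of Heuer and L\"oh: the asymptotics
of~$\|G_r\|$ for random relators (Theorem~\ref{thm:random}) and the
formula $\|G_r\|=4\scl(r)-2$ for decomposable relators
(Theorem~\ref{thm:decomp}). Their algorithmic invariant
\texttt{lallop} is not treated here.

\subsection*{Relation to earlier work}

The original proof of the lower bound~\cite[Sections~3--4]{HL22} first
expresses $\|G_r\|$ by commutator lengths. It turns these expressions
into van Kampen diagrams on surfaces, estimates combinatorial
curvature, and has a separate argument for powers. We keep its
underlying idea, the comparison of a closed surface with the complement
of its relator disks, but none of these intermediate steps. The
original strict upper bound~\cite[Corollary~3.12]{HL22} uses the
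extremal surfaces from Calegari's rationality theorem~\cite{CalRat} and
the gap theorem of Duncan and Howie~\cite{DH}. We replace both by
averaging over a cyclic subgroup. Apart from textbook topology and
group homology, our proof of Theorem~\ref{thm:main} only imports the
standard descriptions of the two invariants by surfaces.

The tools themselves are classical. Pairings of letters go back to
Culler~\cite{Cul}. Cancelling mirror disks and the count behind the
number~$6$ belong to small cancellation theory~\cite[Chapter~V]{LS},
and it is well known that powers satisfy small cancellation
conditions~\cite{Pri}. Cutting surfaces into finitely many types of
pieces is the basis of the algorithms of Calegari and
Walker~\cite{CalRat,Wal}. The averaging is Gromov's diffusion of
chains~\cite{Gro}, in a simple case of the amenable reduction
lemma~\cite{AK}.

\subsection*{Organisation of this article}

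Section~\ref{sec:prelim} fixes notation and introduces the permutation.
Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and the
upper bound, which completes the proof of Theorem~\ref{thm:main}. The
applications in Sections~\ref{sec:random} and~\ref{sec:further} are not
needed for that proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and notation}

Both invariants are unchanged when $r$ is conjugated, so we may work in
the following setting.

\begin{setup}\label{setup}
Let $r\in F'\setminus\{e\}$ be cyclically reduced and let $G:=G_r$. Let
$B$ be the bouquet of circles indexed by~$S$, and let $P$ be obtained
from~$B$ by attaching a $2$-cell along~$r$. Let $X$ be a classifying
space for~$G$ with $2$-skeleton~$P$. By Hopf's formula,
$H_2(P;\Z)\cong H_2(X;\Z)$ is infinite cyclic, generated by the
class~$\alpha$ of the $2$-cell~\cite[Remark~3.3]{HL22}. We set
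$\|G_r\|:=\|\alpha\|_1$, the $l^1$-semi-norm in~$H_2(X;\R)$. A map
$f\colon\Sigma\to P$ from a closed oriented surface has
\emph{degree}~$n$ if $f_*[\Sigma]=n\alpha$.
\end{setup}

A \emph{piece} is a common prefix of two distinct words among the
cyclic permutations of $r$ and~$r^{-1}$. Condition~$C'(1/N)$ says that
pieces have length at most~$|r|/N$. Condition~$C(N)$ says that no
cyclic permutation of~$r^{\pm1}$ is a concatenation of fewer than $N$
pieces. Clearly $C'(1/N)$ implies~$C(N)$. For a word that is not
cyclically reduced, these conditions refer to its cyclic reduction.

\subsection{The two invariants via surfaces}

\begin{prop}[{$l^1$-semi-norm via surfaces
\cite{BG}, \cite[Proposition~2.4]{CL}}]\label{prop:l1}
The semi-norm of an integral class $\beta$ in the second homology of a
connected CW-complex is the infimum of $-2\chi(\Sigma)/n$. Here,
$\Sigma$ ranges over the closed oriented surfaces without spherical
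components that represent a multiple $n\beta$ with $n>0$.
\end{prop}

For $\beta=\alpha$, every component of~$\Sigma$ represents a multiple
of~$\alpha$. Passing to the best component and applying cellular
approximation, we may thus restrict to connected surfaces that map
to~$P$.

\begin{prop}[{$\scl$ via surfaces
\cite[Propositions~2.10 and~2.74]{CalScl}}]\label{prop:scl}
Let $g_1,\dots,g_k\in F$ with $g_1\cdots g_k\in F'$. Let $Y\to B$ be a
map from a compact oriented surface without disk or sphere components,
such that every boundary circle represents a power of one of the~$g_i$.
If, for each~$i$, the exponents of~$g_i$ add up to the same
integer~$n\ne0$, then
\[ 2|n|\cdot\scl(g_1+\dots+g_k)\le-\chi(Y). \]
\end{prop}

The exponents may have either sign. The case $k>1$, which involves the
extension of $\scl$ to chains, is only used in
Section~\ref{subsec:decomp}.

\subsection{Pairings of letters}\label{subsec:pairing}

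Let $Y$ be a compact connected oriented surface with non-empty
boundary. Let $f\colon Y\to B$ be a map under which each oriented
boundary circle spells a non-empty cyclically reduced word. We call the
edges of~$\partial Y$ \emph{letters} and its vertices \emph{corners}. A
letter~$a$ runs from a corner~$a^-$ to a corner~$a^+$ and has a label
$x_a\in S^{\pm1}$.

Homotope~$f$, relative to~$\partial Y$, to be transverse to the
midpoints of the edges of~$B$. The preimage of these midpoints consists
of circles, which we ignore, and of disjoint \emph{arcs}. The arcs join
each letter~$a$ to a partner~$\bar a$. Since $Y$ is oriented,
$x_{\bar a}=x_a^{-1}$. We define a permutation~$\sigma$ of the corners
by
\[ \sigma(a^-):=\bar a^{\,+}. \]
It has no fixed point, since otherwise $\bar a$ and~$a$ would be
consecutive letters with inverse labels. We write $|z|\ge2$ for the
length of a cycle~$z$ of~$\sigma$.

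\begin{lemma}[pairing inequality]\label{lem:pairing}
We have $\sum_z(|z|-2)\le-2\chi(Y)$, where $z$ runs over the cycles
of~$\sigma$.
\end{lemma}

\begin{proof}
Let $E$ be the number of arcs and $V$ the number of cycles. Cutting $Y$
along the arcs gives a surface of Euler characteristic $\chi(Y)+E$. Its
boundary circles correspond to the cycles of~$\sigma$. Each component
has a boundary circle and Euler characteristic at most~$1$, so
$\chi(Y)+E\le V$. As there are $2E$ corners,
$\sum_z(|z|-2)=2E-2V\le-2\chi(Y)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Minimal surfaces}

\begin{setup}\label{setup:min}
In the situation of Setup~\ref{setup}, let $\Sigma$ be a closed
connected oriented surface of positive genus that admits a map to~$P$
of degree~$n>0$. By transversality to the centre of the $2$-cell, there
is such a map~$f$ of the following form: $m$ disjoint disks in~$\Sigma$
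are each mapped to the $2$-cell by its characteristic map, up to
orientation, and the complement~$Y$ of their interiors is mapped
to~$B$. Among all maps $\Sigma\to P$ of this form and of degree~$n$, we
choose one with $m$ minimal.

We apply Section~\ref{subsec:pairing} to~$Y$. For a corner~$c$, let
$w_c$ be the word obtained by reading once around its boundary circle,
starting at~$c$.
\end{setup}

Each boundary circle spells $r$ or~$r^{-1}$. We call the exponent its
\emph{sign}. The signs add up to~$\pm n$, so $m\ge n$. Together with
Proposition~\ref{prop:scl}, we have
\begin{equation}\label{eq:compare}
-\chi(\Sigma)=-\chi(Y)-m
\qquad\text{and}\qquad
-\chi(Y)\ge2n\scl(r).
\end{equation}
It remains to show that $m$ is small compared with~$-\chi(Y)$.

\begin{lemma}[no mirror disks]\label{lem:mirror}
In the situation of Setup~\ref{setup:min}, we have
$w_c\ne w_{\sigma c}^{-1}$ for every corner~$c$.
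\end{lemma}

\begin{proof}
Suppose that $w_c=w_{\sigma c}^{-1}$, and write $c=a^-$. In a free
group, $r$ is not conjugate to~$r^{-1}$. So the arc from $a$
to~$\bar a$ joins two different disks of opposite signs. A regular
neighbourhood of the two disks and the arc is a disk $D\subset\Sigma$.
As $f$ is constant on the arc, $f|_{\partial D}$ represents the
conjugacy class of $w_cw_{\sigma c}=e$ in~$F$. We can therefore
redefine~$f$ inside~$D$ to take values in~$B$. This preserves~$n$ and
lowers $m$ by~$2$, a contradiction.
\end{proof}

\subsection{Counting corners}

\begin{thm}[lower bound]\label{thm:lower}
In the situation of Setup~\ref{setup}, let $r$ satisfy $C(N)$ with
$N\ge6$. Then
\[ \|G_r\|\ge\Bigl(1-\frac6N\Bigr)\cdot4\scl(r)
\qquad\text{and}\qquad
\|G_r\|\ge\frac{N-6}{3}. \]
\end{thm}

\begin{proof}
We work in Setup~\ref{setup:min}. Call a corner \emph{flat} if its
cycle has length~$2$, and \emph{branched} otherwise. If $c=a^+=b^-$ is
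flat, then $\bar b^{\,+}=\sigma c=\sigma^{-1}c=\bar a^{\,-}$. In other
words, the consecutive letters $a,b$ have consecutive partners
$\bar b,\bar a$.

Hence, if $a_1,\dots,a_j$ with $j\le|r|$ are consecutive letters
separated by flat corners, then $\bar a_j,\dots,\bar a_1$ are
consecutive as well. The word spelled by $a_1,\dots,a_j$ is thus a
prefix of both $w_c$ and~$w_{\sigma c}^{-1}$, where $c=a_1^-$. By
Lemma~\ref{lem:mirror}, it is a piece.

Pieces are shorter than~$r$. So every boundary circle contains branched
corners, and these cut it into pieces. By~$C(N)$, there are at least
$N$ of them on each circle. Lemma~\ref{lem:pairing} now gives
\[ Nm\le\sum_{|z|\ge3}|z|\le3\sum_z(|z|-2)\le-6\chi(Y). \]
Inserting this into~\eqref{eq:compare}, we get
\[ -\chi(\Sigma)\ge\Bigl(1-\frac6N\Bigr)\cdot2n\scl(r)
\qquad\text{and}\qquad
-\chi(\Sigma)\ge\Bigl(\frac N6-1\Bigr)\cdot n. \]
Proposition~\ref{prop:l1} finishes the proof.
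\end{proof}

\begin{lemma}[powers]\label{lem:powers}
If $r=s^N$ is cyclically reduced, then $r$ satisfies~$C'(1/N)$.
\end{lemma}

\begin{proof}
Every cyclic permutation of~$r^{\pm1}$ is the $N$-th power of its
prefix of length~$|r|/N$. So two distinct ones do not share that
prefix.
\end{proof}

\section{The upper bound}\label{sec:upper}

Capping off surfaces shows at once that $\|G_r\|\le4\scl(r)$. The point
of this section is strictness. We represent multiples of~$\alpha$ by
triangles of finitely many types and then discard a definite proportion
of the triangles.

\subsection{Discarding triangles}

Let $\Lambda_k:=\bigwedge^{k+1}\R G$, with the diagonal left action
of~$G$ and the simplicial boundary operator. Antisymmetrisation embeds
$\Lambda_*$ as a direct summand of the homogeneous bar resolution and
does not increase $l^1$-norms. Hence $\Lambda_*$ is a projective
resolution of~$\R$, the coinvariants $(\Lambda_*)_G$ compute
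$H_*(G;\R)$, and the $l^1$-norm of a cycle bounds the semi-norm of its
class. We call $g_0\wedge g_1\wedge g_2$, with $g_i\in G$, a
\emph{triangle}.

\begin{lemma}[averaging]\label{lem:average}
Let $h\in G$, and let $\beta\in H_2(G;\R)$ be represented by a sum of
$T$ triangles. If $K$ of them have two vertices $g,g'$ with $g'=gh$,
then $\|\beta\|_1\le T-K$.
\end{lemma}

\begin{proof}
Let $\mu:=(1+h+\dots+h^{L-1})/L\in\R G$. The map
\[ g_0\wedge\dots\wedge g_k\longmapsto g_0\mu\wedge\dots\wedge g_k\mu \]
is an equivariant chain map that preserves the augmentation, so it
induces the identity on~$H_*(G;\R)$. It sends every triangle to a chain
of norm at most~$1$. It sends $g\wedge gh\wedge g''$ to
$g\mu\wedge g(h\mu-\mu)\wedge g''\mu$, which has norm at most~$2/L$.
Now let $L\to\infty$.
\end{proof}

\subsection{From pairings to triangles}

Let $n\ge1$. Choose a surface $Y\to B$ of genus $\cl(r^n)$ with a
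single boundary circle, spelling~$r^n$, and apply
Section~\ref{subsec:pairing}. For a corner~$c$, let $p_c\in G$ be the
inverse of the element read along~$\partial Y$ from the base point
to~$c$. Since $r$ is trivial in~$G$, the~$p_c$ take at most $|r|$
values. We regard each cycle~$z$ of~$\sigma$ as a polygon with
vertices~$p_c$, $c\in z$, and cut it into $|z|-2$ triangles by the
diagonals from one vertex.

\begin{lemma}[dual cycle]\label{lem:dual}
Suitably oriented, these triangles add up to a cycle
representing~$n\alpha$. Their number~$T$ is at most $4\cl(r^n)-2$.
\end{lemma}

\begin{proof}
The bound on~$T$ is Lemma~\ref{lem:pairing}. Let $u_i\in G$ be the
image of the prefix of~$r$ of length~$i$. We map the cellular chain
complex of the universal cover of~$X$ equivariantly to~$\Lambda_*$ by
sending the vertex~$g$ to~$g$, the edge from $g$ to~$gs$ to
$g\wedge gs$, and the $2$-cell at~$1$ to the cone
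$\sum_{i=1}^{|r|}1\wedge u_{i-1}\wedge u_i$. By exactness
of~$\Lambda_*$, this extends to the higher cells. So the cone
represents~$\alpha$. Translating its $i$-th term by~$u_{i-1}^{-1}$, we
see that $n\alpha$ is represented by
$\sum_a p_{a^-}\wedge1\wedge x_a$, summed over all letters of~$\partial Y$.

For an arc $\{a,\bar a\}$, put $x:=x_a$, $p:=p_{a^-}$ and
$q:=p_{\bar a^+}$. Then $p_{a^+}=x^{-1}p$ and $p_{\bar a^-}=x^{-1}q$.
In the coinvariants, $a$ and~$\bar a$ contribute
$p\wedge1\wedge x+q\wedge x\wedge1$. Adding
$\partial(p\wedge q\wedge1\wedge x)$ turns this into
\[ 1\wedge q\wedge p+x\wedge p\wedge q
 =1\wedge p_{\sigma(a^-)}\wedge p_{a^-}
 +1\wedge p_{\sigma(\bar a^-)}\wedge p_{\bar a^-}. \]
Therefore, $n\alpha$ is represented by $\sum_z1\wedge\gamma_z$, where
$\gamma_z:=\sum_{c\in z}p_{\sigma c}\wedge p_c$. As
$\partial\gamma_z=0$, we have
$\partial(1\wedge y\wedge\gamma_z)=y\wedge\gamma_z-1\wedge\gamma_z$ for
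all $y\in G$. We may thus move the cone point from~$1$ to a vertex of
the polygon. Two terms then vanish, and the others are the $|z|-2$
triangles.
\end{proof}

\begin{thm}[upper bound]\label{thm:upper}
In the situation of Setup~\ref{setup}, we have
\[ \|G_r\|\le\bigl(1-|r|^{-2}\bigr)\cdot4\scl(r). \]
\end{thm}

\begin{proof}
At least $T/|r|^2$ of the triangles in Lemma~\ref{lem:dual} have the
same first two vertices $p,p'$. Lemma~\ref{lem:average} with
$h=p^{-1}p'$ gives
\[ n\|G_r\|\le\bigl(1-|r|^{-2}\bigr)\cdot\bigl(4\cl(r^n)-2\bigr). \]
Divide by~$n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r$ is cyclically reduced. The lower bound follows
from Theorem~\ref{thm:lower} and Lemma~\ref{lem:powers}. The strict
upper bound follows from Theorem~\ref{thm:upper}, provided that
$\scl(r)>0$. This holds because the same three results, applied
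to~$r^7$, give $1/3\le\|G_{r^7}\|\le28\scl(r)$. The limit follows from
$\scl(s^N)=N\scl(s)$.
\end{proof}

\section{Random one-relator groups}\label{sec:random}

Let $2\le k:=|S|<\infty$ and let $\ell$ be even. We use two results on
reduced words of length~$\ell$. By Sharp's
theorem~\cite[Theorem~1]{Sha}, the proportion of these words that lie
in~$F'$ is asymptotic to a positive multiple of~$\ell^{-k/2}$. By the
theorem of Calegari and Walker~\cite[Theorem~4.1]{CW}, for all
$\epsilon>0$ and $C>1$, a uniformly random one~$r$ in~$F'$ satisfies
\[ \Bigl|\scl(r)\cdot\frac{\log\ell}{\ell}-\frac{\log(2k-1)}6\Bigr|
   \le\epsilon \]
with probability $1-O(\ell^{-C})$.

\begin{thm}[random relators \cite{HL22}]\label{thm:random}
For all $\epsilon>0$ and $C>1$, a uniformly random reduced word
$r\in F'$ of even length~$\ell$ satisfies
\[ \Bigl|\|G_r\|\cdot\frac{\log\ell}{\ell}-\frac{2\log(2k-1)}3\Bigr|
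   \le\epsilon \]
with probability $1-O(\ell^{-C})$.
\end{thm}

\begin{proof}
Let $L:=\lceil\sqrt\ell\,\rceil$. Call a reduced word \emph{bad} if it
has subwords of length~$L$ at two different positions that are equal or
mutually inverse. In the inverse case they are disjoint, since an
overlap would be a non-empty reduced word equal to its own inverse. In
both cases, each letter of the later subword is prescribed by an
earlier letter. Hence, a random reduced word of length~$\ell$ is bad
with probability at most $\ell^2(2k-1)^{-L}$. By Sharp's theorem, this
probability is still $O(\ell^{-C})$ after conditioning on~$F'$.

If $r$ is not bad, then its cyclic reduction~$r_0$ has length greater
than $\ell-2L$. Moreover, all pieces of~$r_0$ are shorter than~$3L$.
Indeed, each of the two occurrences of a piece crosses the base point
of the cyclic word~$r_0^{\pm1}$ at most once. So a third of the piece
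occurs, up to inversion, at two different positions in~$r$. Thus $r_0$
satisfies $C'(1/N)$ with $N=(\ell-2L)/(3L)$, which tends to infinity.
Theorem~\ref{thm:main} and the result of Calegari and Walker give the
claim.
\end{proof}

\section{Further applications of pairings}\label{sec:further}

\subsection{The optimal bound for powers}

For powers, a different count of corners gives a better constant. The
inequality $Nm\le-\chi(Y)$ below is of the type proved by Duncan and
Howie~\cite[Theorem~3.3]{DH}. We obtain it by the stacking argument of
Louder and Wilton~\cite{LW}, with a bi-order in place of a stacking;
see~\cite{ADS} for a related use of orders.

\begin{thm}[proper powers]\label{thm:powers}
In the situation of Setup~\ref{setup}, let $r=s^N$ with $N\ge2$. Then
$\|G_r\|\ge(1-1/N)\cdot4\scl(r)$.
\end{thm}

\begin{proof}
Free groups admit total orders that are invariant under left and right
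multiplication~\cite[Theorem~3.4]{CR}. We fix one and work in
Setup~\ref{setup:min}. Let $v_c\in\{w_c,w_c^{-1}\}$ be the element that
is conjugate to~$r$. Then $v_c\ne v_{\sigma c}$ for every corner
$c=a^-$. For circles of opposite signs, this is Lemma~\ref{lem:mirror}.
For equal signs, $w_c=w_{\sigma c}$ would begin with~$x_a$ and end
with~$x_a^{-1}$, although it is cyclically reduced.

Call a letter~$a$ \emph{high} if $v_{a^-}>v_{\bar a^+}$. Conjugating
by~$x_a$ shows that this is equivalent to $v_{a^+}>v_{\bar a^-}$. So
the letter leaving a corner~$c$ is high if and only if
$v_c>v_{\sigma c}$, and the letter entering~$c$ is high if and only if
$v_c>v_{\sigma^{-1}c}$. Call $c$ a \emph{switch} if exactly one of
these two letters is high.

A cycle~$z$ contains at most $|z|-2$ switches, since the corners at
which $v$ is largest or smallest on~$z$ are not switches. On the other
hand, a boundary circle consists of $N$ periods. In each period, $v_c$
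takes as values both the largest and the smallest cyclic permutation
of~$r$. At the former, both adjacent letters are high; at the latter,
neither is. So the circle contains at least $2N$ switches. By
Lemma~\ref{lem:pairing}, $2Nm\le-2\chi(Y)$. We conclude
with~\eqref{eq:compare} and Proposition~\ref{prop:l1}.
\end{proof}

\begin{exmp}[sharpness]\label{ex:sharp}
Recall that $\scl([a_1,b_1]\cdots[a_g,b_g])=g-1/2$~\cite{CalScl}.
\begin{enumerate}
\item Let $r=[a,b]^N$. The Heisenberg group over~$\Z/N$ defines an
  $N^3$-sheeted cover of the one-holed torus with $N^2$ boundary
  circles, each spelling~$r$. Capping them off gives
  $\|G_r\|\le2(N-1)$. So equality holds in Theorem~\ref{thm:powers}.
\item In the closed oriented surface of genus $g\ge2$, take the graph
  dual to a one-vertex triangulation. Let $S$ be its set of edges, and
  let $r$ be the boundary word of its only face. Then
  $N:=|r|=12g-6$. As the graph is trivalent, pieces have length at
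  most~$1$, so $r$ satisfies~$C'(1/N)$. The word~$r$ is the standard
  surface relator in a free factor of~$F$, whence $4\scl(r)=4g-2$.
  The surface itself shows that
  $\|G_r\|\le4g-4=(1-6/N)(4g-2)$. So the lower bound in
  Theorem~\ref{thm:main} is attained.
\end{enumerate}
\end{exmp}

\subsection{Decomposable relators}\label{subsec:decomp}

Heuer and L\"oh deduce the following formula from their earlier
computations with filling norms~\cite{HL21}. It also follows from the
lemmas above.

\begin{thm}[decomposable relators \cite{HL22}]\label{thm:decomp}
We have $\|G_r\|=4\scl(r)-2$ in each of the following cases:
\begin{enumerate}
\item $S=S_1\sqcup S_2$ and $r=r_1r_2$ with
  $r_i\in F(S_i)'\setminus\{e\}$;
\item $S=S_0\sqcup\{t\}$ and $r=r_1tr_2t^{-1}$ with
  $r_1,r_2\in F(S_0)'\setminus\{e\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Both invariants are preserved by automorphisms of~$F$. They are also
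preserved by adding a generator~$t$, because the old groups are
retracts of the new ones. Conjugating $S_2$ by~$t$ thus reduces the
first case to the second. Using an automorphism $t\mapsto utv$ with
$u,v\in F(S_0)$ and a conjugation, we may assume that $r_1$ and~$r_2$
are cyclically reduced.

\emph{Upper bound.} In Lemma~\ref{lem:dual}, mark the $2n$ polygon
sides $(a^-,\bar a^{\,+})$ with $x_a=t^{\pm1}$. Their endpoints are
$(r_1^{-1},1)$ or $(t^{-1},t^{-1}r_1^{-1})$, so they differ by right
multiplication by~$r_1^{\pm1}$. No marked side lies in a $2$-gon, for
this would pair the last letter of some~$r_i$ with its first letter. No
two marked sides are adjacent, because no two letters labelled
$t^{\pm1}$ are consecutive. Hence they lie in $2n$ different triangles.
Lemma~\ref{lem:average} with $h=r_1$ gives
$n\|G_r\|\le4\cl(r^n)-2-2n$, and so $\|G_r\|\le4\scl(r)-2$.

\emph{Lower bound.} We work in Setup~\ref{setup:min}. Each of $r$
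and~$r^{-1}$ has exactly one cyclic permutation that begins with~$t$.
By Lemma~\ref{lem:mirror}, the $m$ arcs with labels~$t^{\pm1}$
therefore join circles of equal signs. Cutting $Y$ along them yields a
surface of Euler characteristic $\chi(Y)+m=\chi(\Sigma)$. Its boundary
circles represent non-zero powers of $r_1$ or~$r_2$, so it has no disk
components. The exponents of~$r_1$ and those of~$r_2$ have the same
sum~$\pm n$. Propositions~\ref{prop:scl} and~\ref{prop:l1} give
$\|G_r\|\ge4\scl(r_1+r_2)$. Finally, a pair of pants bounds the chain
$r-r_1-r_2$, and $\scl$ is a semi-norm on
chains~\cite[Section~2.6]{CalScl}. Hence
$\scl(r)\le\scl(r_1+r_2)+1/2$, and so $\|G_r\|\ge4\scl(r)-2$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AK} H.~Alpert, G.~Katz. Using simplicial volume to count
multi-tangent trajectories of traversing vector fields.
\emph{Geom. Dedicata} 180, 2016.

\bibitem{ADS} Y.~Antol\'in, W.~Dicks, Z.~\v{S}uni\'c. Left relatively
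convex subgroups. In \emph{Topological Methods in Group Theory},
Cambridge University Press, 2018.

\bibitem{BG} J.~Barge, \'E.~Ghys. Surfaces et cohomologie born\'ee.
\emph{Invent. Math.} 92, 1988.

\bibitem{CalScl} D.~Calegari. \emph{scl}. MSJ Memoirs 20, 2009.

\bibitem{CalRat} D.~Calegari. Stable commutator length is rational in
free groups. \emph{J. Amer. Math. Soc.} 22, 2009.

\bibitem{CW} D.~Calegari, A.~Walker. Random rigidity in the free group.
\emph{Geom. Topol.} 17, 2013.

\bibitem{CR} A.~Clay, D.~Rolfsen. \emph{Ordered Groups and Topology}.
American Mathematical Society, 2016. arXiv:1511.05088.

\bibitem{CL} D.~Crowley, C.~L\"oh. Functorial seminorms on singular
homology and (in)flexible manifolds. \emph{Algebr. Geom. Topol.} 15,
2015.

\bibitem{Cul} M.~Culler. Using surfaces to solve equations in free
groups. \emph{Topology} 20, 1981.

\bibitem{DH} A.~J.~Duncan, J.~Howie. The genus problem for one-relator
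products of locally indicable groups. \emph{Math. Z.} 208, 1991.

\bibitem{Gro} M.~Gromov. Volume and bounded cohomology.
\emph{Publ. Math. IH\'ES} 56, 1982.

\bibitem{HL21} N.~Heuer, C.~L\"oh. The spectrum of simplicial volume.
\emph{Invent. Math.} 223, 2021.

\bibitem{HL22} N.~Heuer, C.~L\"oh. Simplicial volume of one-relator
groups and stable commutator length. \emph{Algebr. Geom. Topol.} 22,
2022. arXiv:1911.02470.

\bibitem{LW} L.~Louder, H.~Wilton. Stackings and the $W$-cycles
conjecture. \emph{Canad. Math. Bull.} 60, 2017.

\bibitem{LS} R.~C.~Lyndon, P.~E.~Schupp. \emph{Combinatorial Group
Theory}. Springer, 1977.

\bibitem{Pri} S.~J.~Pride. Small cancellation conditions satisfied by
one-relator groups. \emph{Math. Z.} 184, 1983.

\bibitem{Sem} A.~Semidetnov. The stable commutator length of a relator
is not a one-relator group invariant. arXiv:2608.21465, 2026.

\bibitem{Sha} R.~Sharp. Local limit theorems for free groups.
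\emph{Math. Ann.} 321, 2001.

\bibitem{Wal} A.~Walker. Stable commutator length in free products of
cyclic groups. \emph{Exp. Math.} 22, 2013. arXiv:1304.6312.
\end{thebibliography}

\end{document}
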